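\documentclass[12pt,letterpaper]{amsart}

\usepackage{mathpazo}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Berezin--Toeplitz operators via a derivative formula]{Asymptotic locality of Berezin--Toeplitz operators via a derivative formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold with pre-quantum line bundle $L$. Chan, Leung, Li and Yau proved that the Berezin--Toeplitz operator $T_{f,k}$ on $H^0(X,L^{\otimes k})$ is asymptotic in norm to an explicit series of differential operators. In this paper, we give a short proof of their theorem. It is based on one formula for the covariant derivative of the output of these operators, which yields both ingredients of the argument:
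\begin{itemize}
\item the norm estimates, by a single induction on the weight;
\item the orthogonality relations, by taking a trace.
\end{itemize}
H\"ormander's estimate then completes the proof. The same formula gives their characterization of the Berezin--Toeplitz operators that are holomorphic differential operators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}

Let $(X,\omega)$ be a compact K\"ahler manifold with a pre-quantum line bundle $L$. Put $\Hk=H^0(X,L^{\otimes k})$, and let $\Pi_k$ be the orthogonal projection onto $\Hk$. Berezin--Toeplitz quantization \cite{BMS} assigns to $f\in C^\infty(X)$ the operator $T_{f,k}s=\Pi_k(fs)$ on $\Hk$. The projection is not local, but the flat case suggests that $T_{f,k}$ is close to a local operator.

Indeed, take $\C$ with the weight $e^{-k|z|^2}$, so that $\nabla_z=\partial_z-k\bar z$. For polynomials $f(z,\bar z)$ and $s(z)$,
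\[
T_{f,k}s=\sum_{m\geq0}\frac{1}{m!\,k^m}\,\nabla_z^m\bigl(\partial_{\bar z}^mf\cdot s\bigr).
\]
There are two reasons for this. The terms with $m\geq1$ are divergences, so they are orthogonal to holomorphic functions. And $\dbar$ of the sum telescopes to zero.

Chan, Leung, Li and Yau \cite{CLLY} found the curved analogue of this series, using Fedosov's method \cite{Fed} in the form developed in \cite{CLL21,CLL22,CLL23}. Every section $\alpha$ of finite weight of the Weyl bundle defines a differential operator $P_\alpha$ from $\Hk$ to smooth sections of $L^{\otimes k}$. A function $f$ has a lift $O_f$ to the Weyl bundle which is flat for a Fedosov connection $D$. The weight $m$ component of $O_f$ defines the \emph{higher Kostant--Souriau operator} $P_{f,k,m}$. These constructions are recalled in Section \ref{sec:fedosov}.

\subsection*{Asymptotics in terms of a derivative formula}

Our purpose is to give a simpler proof of the main theorem of \cite{CLLY}.

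\begin{thm}[=Theorem \ref{thm:main}; {\cite[Theorem 1.5]{CLLY}}]\label{thm:intro-main}
For every $f\in C^\infty(X)$ and $m\geq0$ there is a constant $C_{f,m}$ such that, for all $k\geq1$,
\[
\Bigl\lVert T_{f,k}-\sum_{l=0}^mP_{f,k,l}\Bigr\rVert_{op}\leq C_{f,m}\,k^{-\frac{m+1}{2}}.
\]
\end{thm}

The case $m=1$ also follows from an earlier commutator estimate of Charles and Polterovich \cite{CP}, as explained in \cite[Section 5.1]{CLLY}. For general $m$, the only proof we know of is that of \cite{CLLY}. It shows that the corrections $P_{f,k,l}s$, $l\geq1$, are orthogonal to $\Hk$, and that $\dbar$ of a partial sum is small. It then applies H\"ormander's estimate. We keep this plan. Nearly all the work in \cite{CLLY} lies in the first two steps, and we obtain both from the following identity.

\begin{prop}[=Proposition \ref{prop:derivative}]
For every section $\alpha$ of finite weight and every holomorphic section $s$ of $L^{\otimes k}$,
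\begin{equation}\label{eq:intro}
\nabla(P_\alpha s)=P_{D\alpha}s+k\,g_{i\bar j}\,dz^i\,P_{\bar y^j\alpha}s.
\end{equation}
\end{prop}

Here $g_{i\bar j}$ is the K\"ahler metric and the $\bar y^j$ are the anti-holomorphic fiber variables. The $(0,1)$ part of \eqref{eq:intro} is essentially contained in \cite[Section 3.4]{CLLY}. The simplification comes from the $(1,0)$ part, which says that multiplying $\alpha$ by $\bar y^j$ amounts to differentiating $P_\alpha s$ once. Thus the operators $P_\alpha$ can be studied one derivative at a time, without ever being expanded. The table compares the two proofs.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{2.4cm}|p{6.9cm}|p{4.6cm}|}
\hline
Step & In \cite{CLLY} & Here\\
\hline
Norm estimates & Identify $P_\alpha$ with higher covariant derivatives, and bound these by a double induction over two families of inequalities (Section 3.1) & One induction on the weight, using \eqref{eq:intro} and one integration by parts\\
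\hline
Orthogonality & Compare two series of operators on $\C^n$, transfer the result by K-coordinates, then remove real analyticity (Section 4.1) & The trace of \eqref{eq:intro}\\
\hline
\end{tabular}
\end{center}

The use of integration by parts to turn differential operators into Toeplitz operators goes back to Tuynman \cite{Tuy}. Higher order versions appear in the work of Andersen \cite{And} and Charles \cite[Section 4]{Cha}.

\subsection*{Quantizable functions}

Formula \eqref{eq:intro} does not require $\alpha$ to come from a formal function. For this reason it also gives the second main result of \cite{CLLY}, without the local formal lifts and the gluing argument used there.

\begin{thm}[=Theorem \ref{thm:quantizable}; {\cite[Theorem 1.6]{CLLY}}]
If $\alpha$ is a quantizable function of level $k$ with symbol $f$, then $T_{f,k}$ is the holomorphic differential operator $P_\alpha$. Every holomorphic differential operator on $L^{\otimes k}$ acts on $\Hk$ as such a $T_{f,k}$.
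\end{thm}

No result of \cite{CLLY} is used below. From the literature on Fedosov quantization we take only the constructions needed to define $P_{f,k,m}$. The analysis consists of the standard Bochner--Kodaira formulas and the spectral theorem.

\subsection*{Notations}
\begin{itemize}
\item $n=\dim_\C X$ and $\omega=\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j$. The inverse matrix is $g^{\bar ji}$. Charts are holomorphic, and repeated indices are summed.
\item $\nabla$ stands for the Levi-Civita connection, the Chern connection, and their tensor products. The pre-quantum condition reads $[\nabla_i,\nabla_{\bar j}]=k\,g_{i\bar j}$ on $L^{\otimes k}$.
\item $\norm{\cdot}$ is the $L^2$ norm, and $\norm{\cdot}_{op}$ is the norm of operators from $\Hk$ to $L^2(X,L^{\otimes k})$. Constants may depend on $(X,\omega,L)$, but never on $k$ or $s$.
\end{itemize}

\section{Fedosov connections and the Bargmann--Fock action}\label{sec:fedosov}

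In this section, we recall the objects that enter the statement of Theorem \ref{thm:intro-main}. The conventions are those of \cite{CLLY}.

\subsection{The Weyl bundle and the polarized weight}

Local sections of the Weyl bundle $\W_{X,\C}[[\hbar]]$ are formal power series in $y^i,\bar y^j,\hbar$ with smooth coefficients, where $y^i,\bar y^j$ transform like $dz^i,d\bar z^j$. Juxtaposition denotes the commutative product. The Wick product is
\[
a\star b=\sum_{r\geq0}\frac{(\sqrt{-1}\,\hbar)^r}{r!}\,g^{\bar j_1i_1}\cdots g^{\bar j_ri_r}\,\frac{\partial^ra}{\partial y^{i_1}\cdots\partial y^{i_r}}\,\frac{\partial^rb}{\partial\bar y^{j_1}\cdots\partial\bar y^{j_r}}.
\]
The \emph{symbol map} $\sigma$ sets $y=\bar y=0$. The \emph{weight} of a monomial is its degree in $\hbar$ plus its degree in $\bar y$, and weights add under both products. We write $\alpha_m$ for the weight $m$ component of $\alpha$, and $\alpha_{\leq m}=\alpha_0+\dots+\alpha_m$. A section has \emph{finite weight} if $\alpha=\alpha_{\leq m}$ for some $m$. It may still be an infinite series in $y$.

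Let $\delta^{1,0}=dz^i\,\partial/\partial y^i$ and $\delta^{0,1}=d\bar z^j\,\partial/\partial\bar y^j$. The Fedosov connection $D=D_{BT}$ of the Berezin--Toeplitz star product \cite{CLL22} is
\begin{gather*}
D=\nabla+\frac1\hbar[\gamma,-]_\star=\nabla-\delta^{1,0}-\delta^{0,1}+\frac1\hbar[I,-]_\star,\\
\gamma=\sqrt{-1}\,g_{i\bar j}\,(y^i\,d\bar z^j-\bar y^j\,dz^i)+I.
\end{gather*}
Here $I$ is a $(0,1)$-form built from the curvature of $X$. We need only its shape: it is a series in the monomials
\begin{equation}\label{eq:shape}
y^{i_1}\cdots y^{i_r}\bar y^j\quad(r\geq2)\qquad\text{and}\qquad\hbar\,y^{i_1}\cdots y^{i_r}\quad(r\geq1).
\end{equation}
Each of these has weight $1$ and contains more $y$'s than $\bar y$'s. Two properties of $D$ can now be read off.
\begin{enumerate}
\item[(D1)] If $\alpha$ has weight $m$, then $D\alpha$ has components of weights $m$ and $m-1$ only.
\item[(D2)] The $(1,0)$ part $D^{1,0}=\nabla^{1,0}-\delta^{1,0}$ preserves the degree in $\hbar$ and the degree in $\bar y$. In a chart it commutes with multiplication by $\bar y^j$ and with $\partial/\partial\bar y^j$, because $\nabla^{1,0}\bar y^j=0$ on a K\"ahler manifold.
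\end{enumerate}

\subsection{Bargmann--Fock sheaves and higher Kostant--Souriau operators}

Sections of the level $k$ Bargmann--Fock sheaf $\mathcal F_k$ are formal power series in $y$ whose coefficients are smooth sections of $L^{\otimes k}$. Again $\sigma$ takes the constant term. Sections of finite weight of the Weyl bundle act on $\mathcal F_k$, linearly over functions, by
\begin{equation}\label{eq:action}
\bigl(\hbar^p\,y^A\,\bar y^{j_1}\cdots\bar y^{j_q}\bigr)\circledast_k\beta
=\Bigl(\frac{\sqrt{-1}}{k}\Bigr)^p\,\frac{g^{\bar j_1i_1}\cdots g^{\bar j_qi_q}}{k^q}\,\frac{\partial^q(y^A\beta)}{\partial y^{i_1}\cdots\partial y^{i_q}},
\end{equation}
where $A$ is a multi-index. This is the Fock representation of the Wick product at $\hbar=\sqrt{-1}/k$, so $(a\star b)\circledast_k\beta=a\circledast_k(b\circledast_k\beta)$. It is parallel for $\nabla$, since it is built from the metric. The connection on $\mathcal F_k$ is
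\begin{equation}\label{eq:DBF}
D_{BF,k}=\nabla+\frac{k}{\sqrt{-1}}\,\gamma\circledast_k
=\nabla-\delta^{1,0}+k\,g_{i\bar j}\,y^i\,d\bar z^j+\frac{k}{\sqrt{-1}}\,I\circledast_k.
\end{equation}

\begin{thm}[\cite{Fed,CLL22}; {\cite[Theorem 4.4]{CLL23}}]
We have $D^2=0$. Moreover, on any open subset of $X$:
\begin{enumerate}
\item each smooth function $f$ is the symbol of a unique section $O_f$ of the Weyl bundle with $DO_f=0$;
\item each holomorphic section $s$ of $L^{\otimes k}$ is the symbol of a unique section $O_s$ of $\mathcal F_k$ with $D_{BF,k}O_s=0$.
\end{enumerate}
\end{thm}

\begin{defn}[\cite{CLLY}]
For $\alpha$ of finite weight and $s$ holomorphic, put
\[
P_\alpha s=\sigma(\alpha\circledast_kO_s).
\]
If $\alpha$ is a $1$-form with values in the Weyl bundle, $P_\alpha s$ is defined componentwise. The \emph{higher Kostant--Souriau operators} of $f$ are $P_{f,k,m}=P_{(O_f)_m}$.
\end{defn}

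We suppress the level $k$ in the notation $P_\alpha$. Note that $P_\alpha$ is $C^\infty(X)$-linear in $\alpha$ and depends only on the value of $\alpha$ at $\hbar=\sqrt{-1}/k$. Write $\sigma_k(\alpha)$ for the value of $\sigma(\alpha)$ there. If $\alpha$ contains no $\bar y$, then $P_\alpha s=\sigma_k(\alpha)\,s$.

\section{A derivative formula for Kostant--Souriau operators}

In this section, we prove the formula on which the rest of the paper depends, and deduce the norm estimates.

\subsection{The derivative formula}

\begin{prop}\label{prop:derivative}
Let $\alpha$ be a section of finite weight and $s$ a holomorphic section of $L^{\otimes k}$, both defined on an open subset of $X$. Then
\[
\nabla(P_\alpha s)=P_{D\alpha}s+k\,g_{i\bar j}\,dz^i\,P_{\bar y^j\alpha}s.
\]
\end{prop}

\begin{proof}
Put $\beta=\alpha\circledast_kO_s$. We compute $\sigma(D_{BF,k}\beta)$ in two ways. Since $\circledast_k$ is a parallel representation,
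\[
D_{BF,k}\beta=(D\alpha)\circledast_kO_s+\alpha\circledast_kD_{BF,k}O_s=(D\alpha)\circledast_kO_s,
\]
which has symbol $P_{D\alpha}s$. On the other hand, the last two terms of \eqref{eq:DBF} raise the degree in $y$, by \eqref{eq:shape}, so $\sigma$ kills them. Hence
\[
P_{D\alpha}s=\nabla\sigma(\beta)-dz^i\,\sigma\Bigl(\frac{\partial\beta}{\partial y^i}\Bigr).
\]
Finally, the derivatives in \eqref{eq:action} are applied last, so $\partial\beta/\partial y^i=k\,g_{i\bar j}\,(\bar y^j\alpha)\circledast_kO_s$.
\end{proof}

Write $D^{1,0}=dz^iD_i$. Separating the formula into types gives
\begin{align}
\dbar(P_\alpha s)&=P_{D^{0,1}\alpha}s,\label{eq:01}\\
k\,P_{\bar y^j\alpha}s&=g^{\bar ji}\bigl(\nabla_i(P_\alpha s)-P_{D_i\alpha}s\bigr).\label{eq:10}
\end{align}

\subsection{Norm estimates}

For a smooth section $u$ of $L^{\otimes k}$, integration by parts gives the standard identity
\begin{equation}\label{eq:bochner}
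\norm{\nabla^{1,0}u}^2-\norm{\dbar u}^2=\bigl\langle g^{\bar ji}[\nabla_i,\nabla_{\bar j}]u,u\bigr\rangle=nk\,\norm{u}^2.
\end{equation}

\begin{prop}\label{prop:norm}
Let $\alpha$ be a section of weight $m$ on $X$, or a $1$-form with such coefficients. Then $\norm{P_\alpha}_{op}\leq C_\alpha\,k^{-m/2}$ for all $k\geq1$.
\end{prop}

\begin{proof}
We use induction on $m$. In each weight, a partition of unity reduces the case of $1$-forms to that of sections. In weight $0$, the operator is multiplication by a fixed smooth function.

Assume the claim in weights at most $m$. By a partition of unity, a section of weight $m+1$ is a finite sum of sections $\hbar\alpha$ and $\bar y^j\alpha$, where $\alpha$ has weight $m$ and compact support in a chart. The first kind is settled by $P_{\hbar\alpha}=\frac{\sqrt{-1}}{k}P_\alpha$.

For the second kind, take $s\in\Hk$ with $\norm s=1$ and put $u=P_\alpha s$. By (D1) and the induction hypothesis,
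\[
\norm u=O(k^{-m/2}),\qquad\norm{P_{D\alpha}s}=O(k^{-(m-1)/2}).
\]
By \eqref{eq:01}, $\dbar u$ is the $(0,1)$ part of $P_{D\alpha}s$. So \eqref{eq:bochner} gives $\norm{\nabla^{1,0}u}=O(k^{-(m-1)/2})$. Both terms on the right of \eqref{eq:10} are therefore $O(k^{-(m-1)/2})$. Dividing by $k$, we get $\norm{P_{\bar y^j\alpha}s}=O(k^{-(m+1)/2})$.
\end{proof}

\section{Orthogonality relations via a trace}

In this section, we show that $P_\alpha s$ is a multiple of $s$ plus a divergence whenever $D^{1,0}\alpha=0$. Recall that on a K\"ahler manifold the adjoint of $\dbar$ is given on $L^{\otimes k}$-valued $(0,1)$-forms by
\[
\dbar^*(\eta_{\bar j}\,d\bar z^j)=-g^{\bar ji}\,\nabla_i\eta_{\bar j}.
\]

\begin{thm}\label{thm:orthogonality}
Let $\alpha$ be a section of finite weight on $X$ with $D^{1,0}\alpha=0$, and let $\alpha^{(q)}$ be its part of degree $q$ in $\bar y$. Then, for $s\in\Hk$,
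\begin{equation}\label{eq:divergence}
P_\alpha s=\sigma_k(\alpha)\,s-\sum_{q\geq1}\frac{1}{kq}\,\dbar^*\bigl(P_{\delta^{0,1}\alpha^{(q)}}s\bigr).
\end{equation}
In particular, $\Pi_kP_\alpha=T_{\sigma_k(\alpha),k}$.
\end{thm}

\begin{proof}
The part $\alpha^{(0)}$ contributes $\sigma_k(\alpha)s$. Fix $q\geq1$ and put $\theta_{\bar j}=\partial\alpha^{(q)}/\partial\bar y^j$ in a chart. Then $\delta^{0,1}\alpha^{(q)}=\theta_{\bar j}\,d\bar z^j$, and $\bar y^j\theta_{\bar j}=q\,\alpha^{(q)}$ by Euler's identity. By (D2), $D^{1,0}\theta_{\bar j}=0$. Apply \eqref{eq:10} to $\theta_{\bar j}$ and sum over $j$:
\[
kq\,P_{\alpha^{(q)}}s=g^{\bar ji}\,\nabla_i\bigl(P_{\theta_{\bar j}}s\bigr)=-\dbar^*\bigl(P_{\delta^{0,1}\alpha^{(q)}}s\bigr).
\]
This proves \eqref{eq:divergence}. The image of $\dbar^*$ is orthogonal to $\Hk=\ker\dbar$, which gives the last claim.
\end{proof}

\begin{cor}[{\cite[Theorem 1.2]{CLLY}}]
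For $m\geq1$ and $s\in\Hk$, the section $P_{f,k,m}s$ is orthogonal to $\Hk$.
\end{cor}

\begin{proof}
By (D2), $D^{1,0}(O_f)_m=0$. Since $\sigma(O_f)=f$ contains no $\hbar$, we have $\sigma((O_f)_m)=0$.
\end{proof}

\begin{eg}
The weight $0$ part of $DO_f=0$ reads $\delta^{0,1}(O_f)_1=D(O_f)_0$. So \eqref{eq:divergence} and \eqref{eq:01} give $P_{f,k,1}s=-\frac1k\,\dbar^*\dbar(fs)$. The orthogonality of this section to $\Hk$ is Tuynman's lemma \cite{Tuy}.
\end{eg}

\begin{rmk}
Formula \eqref{eq:divergence} takes the place of \cite[Proposition 4.4]{CLLY}, where the factors $1/q$ do not appear. They are needed, as one sees from $\alpha=\bar y^2$ on $\C$, for which $P_\alpha s=k^{-2}\nabla_z^2s$. They have no effect on orthogonality.
\end{rmk}

\section{Comparison with Berezin--Toeplitz operators}

In this section, we prove the two theorems of the introduction. In both, Theorem \ref{thm:orthogonality} identifies the projection of $P_\alpha s$, and \eqref{eq:01} measures how far $P_\alpha s$ is from being holomorphic.

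\subsection{Proof of the asymptotic formula}

We use the Kodaira--H\"ormander estimate in the following form; see \cite{Hor} and \cite[Section 1.5]{MM}.

\begin{lem}\label{lem:hormander}
There is a constant $C$ such that $\norm{u-\Pi_ku}\leq C\,k^{-1/2}\norm{\dbar u}$ for all $k\geq1$ and all smooth sections $u$ of $L^{\otimes k}$.
\end{lem}

\begin{proof}
The Bochner--Kodaira formula gives $\norm{\dbar\eta}^2+\norm{\dbar^*\eta}^2\geq(k-c)\norm\eta^2$ for all $L^{\otimes k}$-valued $(0,1)$-forms $\eta$, where $c$ is a bound for the Ricci curvature. If $v$ is an eigensection of $\dbar^*\dbar$ with eigenvalue $\lambda>0$, the choice $\eta=\dbar v$ shows that $\lambda\geq k-c$. For each of the finitely many $k\leq2c$, the spectrum is discrete. So for a suitable $C$ all positive eigenvalues are at least $k/C^2$, and the claim follows by expanding $u$ in eigensections.
\end{proof}

\begin{thm}\label{thm:main}
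For every $f\in C^\infty(X)$ and $m\geq0$ there is a constant $C_{f,m}$ such that, for all $k\geq1$ and $s\in\Hk$,
\[
\Bigl\lVert T_{f,k}s-\sum_{l=0}^mP_{f,k,l}s\Bigr\rVert\leq C_{f,m}\,k^{-\frac{m+1}{2}}\norm s.
\]
\end{thm}

\begin{proof}
Put $\alpha=(O_f)_{\leq m}$, so that the sum is $P_\alpha s$. We have $\sigma(\alpha)=f$, and $D^{1,0}\alpha=0$ by (D2). Hence $\Pi_kP_\alpha s=T_{f,k}s$ by Theorem \ref{thm:orthogonality}.

Next, $D\alpha=-D(O_f-\alpha)$. By (D1), the left side has weights at most $m$ and the right side has weights at least $m$. So $D\alpha$ has weight exactly $m$. Lemma \ref{lem:hormander}, equation \eqref{eq:01} and Proposition \ref{prop:norm} now give
\[
\norm{P_\alpha s-T_{f,k}s}\leq C\,k^{-1/2}\norm{P_{D\alpha}s}\leq C\,C_{D\alpha}\,k^{-\frac{m+1}{2}}\norm s.\qedhere
\]
\end{proof}

\subsection{Quantizable functions and holomorphic differential operators}

This subsection is not needed for Theorem \ref{thm:main}. Fix $k$. A \emph{quantizable function of level $k$} \cite{CLL23} is a section $\alpha$ of finite weight, not containing $\hbar$, such that $D\alpha$ vanishes at $\hbar=\sqrt{-1}/k$.

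Let $\mathcal V$ be the sheaf of sections $\alpha$ of finite weight, not containing $\hbar$, with $D^{1,0}\alpha=0$. Quantizable functions lie in $\mathcal V$, because $D^{1,0}$ does not involve $\hbar$. Let $\mathcal D$ be the sheaf of operators on holomorphic sections of $L^{\otimes k}$ which, in a chart and a holomorphic frame, are finite sums $\sum_Ac_A\partial_z^A$ with smooth coefficients. Such an operator is holomorphic exactly when it preserves local holomorphic sections.

\begin{lem}\label{lem:bijection}
The map $\alpha\mapsto P_\alpha$ is an isomorphism of sheaves $\mathcal V\to\mathcal D$.
\end{lem}

\begin{proof}
In a chart, write $\alpha=\sum_J\alpha_J\bar y^J$, where each $\alpha_J$ is a series in $y$. By (D2), $\alpha\in\mathcal V$ if and only if $D^{1,0}\alpha_J=0$ for all $J$. Such an $\alpha_J$ is determined by its symbol $a_J$, because the lowest term of a nonzero solution is killed by $\delta^{1,0}$ and so has degree $0$. Every smooth $a_J$ occurs, as we may take $\alpha_J=(O_{a_J})_0$.

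Put $V_j=g^{\bar ji}\nabla_i$ and $V^J=V_1^{J_1}\cdots V_n^{J_n}$. Repeated use of \eqref{eq:10} gives
\[
P_\alpha s=\sum_Jk^{-|J|}\,V^J(a_Js).
\]
The vector fields $g^{\bar ji}\partial_{z^i}$ form a frame of $T^{1,0}X$. By induction on the order, every operator in $\mathcal D$ can therefore be written in this form in exactly one way.
\end{proof}

\begin{thm}\label{thm:quantizable}
If $\alpha$ is a quantizable function of level $k$ on $X$, then $P_\alpha$ is a holomorphic differential operator, and $P_\alpha=T_{\sigma(\alpha),k}$ on $\Hk$. Conversely, every holomorphic differential operator on $L^{\otimes k}$ equals $P_\alpha$ for such an $\alpha$. In particular, a Berezin--Toeplitz operator is a holomorphic differential operator if and only if it can be written as $T_{f,k}$ with $f$ the symbol of a quantizable function of level $k$.
\end{thm}

\begin{proof}
Let $\alpha$ be quantizable. By \eqref{eq:01}, $\dbar P_\alpha s=0$ for every local holomorphic section $s$. So $P_\alpha$ is holomorphic, and on $\Hk$ we have $P_\alpha=\Pi_kP_\alpha=T_{\sigma(\alpha),k}$ by Theorem \ref{thm:orthogonality}.

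Conversely, let $Q$ be a holomorphic differential operator. By Lemma \ref{lem:bijection}, $Q=P_\alpha$ for a global section $\alpha$ of $\mathcal V$. In a chart, let $\theta_{\bar j}\,d\bar z^j$ be the value of $D^{0,1}\alpha$ at $\hbar=\sqrt{-1}/k$. From $D^2=0$ and $D^{1,0}\alpha=0$ we get $D^{1,0}D^{0,1}\alpha=0$, so each $\theta_{\bar j}$ lies in $\mathcal V$. By \eqref{eq:01}, $P_{\theta_{\bar j}}s=\nabla_{\bar j}(Qs)=0$ for every local holomorphic section $s$. Hence $\theta_{\bar j}=0$ by Lemma \ref{lem:bijection}, and $\alpha$ is quantizable.
\end{proof}

\begin{rmk}
The identification of quantizable functions with holomorphic differential operators is due to Chan, Leung and Li \cite[Theorem 1.3]{CLL23}. We have reproved it to keep the argument self-contained. Correspondences between symbols and differential operators related to Lemma \ref{lem:bijection} appear in the work of Karabegov \cite{Kar}, and of Wang and Yau \cite[Section 5.4]{WY}.
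\end{rmk}

\end{document}
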